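\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{\sc Theorem}
\newtheorem{lem}[equation]{\sc Lemma}
\newtheorem{prop}[equation]{\sc Proposition}
\theoremstyle{remark}
\newtheorem*{defin}{Definition}

\def\boldit#1{\textit{\textbf{#1}}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\soc}{soc}

\begin{document}
\thispagestyle{empty}

\begin{center}
{\large\bf Realizing a socle tableau by one relation for each box}

\bigskip Claude. Autonomous unpublished manuscript

\bigskip
\parbox{11cm}{\footnotesize{\bf Abstract:}
Kosakowska and Schmidmeier have shown that every socle tableau comes from an
embedding of finite length modules over a discrete valuation ring. We give a
shorter proof in which the embedding is written down in a single step. The
generators are the boxes of the tableau, and the uniformizer sends each box
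to a sum of at most two boxes. The verification consists of a length count
and two triangularity arguments. The same relations realize every
Littlewood-Richardson tableau.}

\medskip
\parbox{11cm}{\footnotesize{\bf MSC 2020:} 05E10, 20K27, 47A15}

\medskip
\parbox{11cm}{\footnotesize{\bf Key words:} socle tableau; subgroup
embedding; Green-Klein Theorem}
\end{center}

\section{Introduction}

\subsection{The combinatorial side.}

Socle tableaux were introduced by Kosakowska and Schmidmeier \cite{ks} as
counterparts of Littlewood-Richardson (LR) tableaux. Their entries decrease
along rows and down columns, and they satisfy a lattice condition. By this
condition, the $i$-th entry $\ell+1$ from the left can be matched with the
$i$-th entry $\ell$ without moving to the right. Thus a box $x$ points to at
most two boxes: the one directly below it, and its match. We write $x\to y$
if $y$ is one of these.

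\subsection{The algebraic side.}

Let $\Lambda$ be a discrete valuation ring with uniformizer $p$. For
$\Lambda$-modules $A\subset B$ of finite length, the types of the quotients
$B/\soc^\ell A$ form a socle tableau. The main result of \cite{ks}, Theorem~3.9
there, says that all socle tableaux occur. We prove it by showing that one
can take
\begin{equation}\label{eq-main}
B=\Big\langle\,\text{all boxes }x\ \Big|\ px=\sum_{x\to y}y\,\Big\rangle,
\qquad A=\big\langle\,\text{filled boxes}\,\big\rangle .
\end{equation}
The point is that these relations are triangular in two ways. Their
rightmost terms show that the rows give the radical series of $B$, and their
leftmost terms show that the entries give the socle series of $A$.

\medskip
The proof in \cite{ks} obtains $A$ as the kernel of a chain of epimorphisms.
It corrects these maps by automorphisms, defined by sorting the columns into
four cases, and recovers the socle series through a lemma proved by two
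inductions. None of this is needed for (\ref{eq-main}).

The theorem can also be reduced, by rotating the tableau and dualizing, to
Klein's realization of LR-tableaux \cite{klein}, see also
\cite[Chapter~II]{macd}. But this only moves the work. The short proof of
Klein's theorem in \cite{s} builds the submodule one layer at a time and
draws on the classification of embeddings with $p^2$-bounded submodule.
We use only the structure theorem for finitely generated $\Lambda$-modules,
and obtain Klein's theorem as well.

\medskip
Matching the entries $\ell+1$ with entries $\ell$ is a known device, see
\cite[Lemma~2.1]{ks} and the partial maps in \cite{ks-cyclic}. It is also
standard to recognize a radical or socle series from the maps induced on the
layers of a filtration. Closest in spirit to (\ref{eq-main}) are the explicit
matrix realizations of LR-tableaux by Azenhas and Marques de S\'a \cite{as}
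and by Appleby \cite{app}; the latter, restated in \cite[Theorem~3.2]{aw}, is
a product of bidiagonal matrices. For nilpotent operators see also
\cite{cf,ds,lm}. We have not seen the presentation (\ref{eq-main}) elsewhere,
but we have not compared it in detail with the constructions in
\cite{as,cf,ds,lm}.

\subsection{Plan of the sections.}

Section~\ref{sec-notation} fixes the notation and defines the arrows.
In Section~\ref{sec-gk} we prove both halves of the Green-Klein Theorem for
socle tableaux. The new argument is the proof of Theorem~\ref{thm-main},
which does not depend on the other half. Section~\ref{sec-app} treats
nilpotent matrices and LR-tableaux.

\section{Notation and an Example}\label{sec-notation}

\subsection{Socle tableaux and their arrows}

As in \cite{ks}, the parts of a partition $\lambda$ are the \emph{columns} of
its Young diagram. Rows are numbered from the top, and row $r$ has length
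$\lambda'_r$.

\begin{defin}
Let $\alpha,\beta,\gamma$ be partitions with $\gamma\subset\beta$. A
\boldit{socle tableau} $\Sigma$ of shape $(\alpha,\beta,\gamma)$ assigns a
positive integer to each box of $\beta\setminus\gamma$, using each $\ell$
exactly $\alpha'_\ell$ times, so that
\begin{itemize}
\item[(ST-1)] rows weakly decrease from left to right;
\item[(ST-2)] columns strictly decrease from top to bottom;
\item[(ST-3)] for all $j,\ell\geq1$, the first $j$ columns contain at least as
many entries $\ell$ as entries $\ell+1$.
\end{itemize}
\end{defin}

By a \emph{box} we mean any box of $\beta$. Those in $\beta\setminus\gamma$
are \emph{filled}; those in $\gamma$ are given the entry $\infty$. For
$\ell\geq0$, the boxes with entry greater than $\ell$ form a Young diagram
$\sigma^{(\ell)}$, and these diagrams determine $\Sigma$. We have
$\sigma^{(0)}=\beta$ and $\sigma^{(s)}=\gamma$, where $s=\alpha_1$.

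\medskip
Let $\delta(x)$ denote the box directly below $x$, if there is one. For each
$\ell\geq1$, count the boxes with entry $\ell$ from left to right. If $x$ is
the $i$-th box with entry $\ell+1$, let $\varphi(x)$ be the $i$-th box with
entry $\ell$. On boxes with entry $1$ or $\infty$, the map $\varphi$ is not
defined.

\begin{lem}\label{lem-match}
If $x$ is a filled box with entry $\ell+1\geq2$, then $\varphi(x)$ exists and
lies in a lower row than $x$. Either $\varphi(x)=\delta(x)$, or $\varphi(x)$
lies strictly to the left of $x$.
\end{lem}

\begin{proof}
Apply (ST-3) to the columns up to that of $x$. It shows that $\varphi(x)$
exists and lies weakly to the left of $x$. It lies in a lower row, since boxes
weakly above and weakly to the left of $x$ have entries at least $\ell+1$. If
it is in the column of $x$, then it is $\delta(x)$ by (ST-2).
\end{proof}

We draw an \boldit{arrow} $x\to y$ if $y=\delta(x)$ or $y=\varphi(x)$. When
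$\delta(x)=\varphi(x)$, only one arrow is drawn. Every arrow ends in a lower
row, and every arrow from a filled box ends at a smaller entry.

\subsection{Modules and embeddings}

Let $\Lambda$ be any commutative discrete valuation ring, $p$ a uniformizer
and $k=\Lambda/(p)$. A module $M$ of finite length is isomorphic to
$\bigoplus_j\Lambda/(p^{\lambda_j})$ for a unique partition $\lambda$, its
\boldit{type}. With $\soc^rM=\{m\in M:p^rm=0\}$ we have
\begin{equation}\label{eq-type}
\len M/p^rM=\len\soc^rM=\lambda'_1+\cdots+\lambda'_r\qquad(r\geq0).
\end{equation}
Either sequence of lengths therefore determines the type.

An \boldit{embedding} $(A\subset B)$ is a module $B$ of finite length together
with a submodule. It \boldit{realizes} a socle tableau $\Sigma$ if
$B/\soc^\ell A$ has type $\sigma^{(\ell)}$ for all $\ell\geq0$. In this case
$A$, $B$, $B/A$ have types $\alpha$, $\beta$, $\gamma$. For $A$, this follows
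from (\ref{eq-type}), because
$\len\soc^\ell A=|\beta|-|\sigma^{(\ell)}|=\alpha'_1+\cdots+\alpha'_\ell$.

\subsection{An example}

Here is the tableau of shape $(42,532,31)$ which illustrates the proof in
\cite{ks}, together with names for its boxes and with its arrows.
\[
\begin{array}{|c|c|c|}\hline
\infty&\infty&4\\\hline
\infty&3&2\\\hline
\infty&1\\\cline{1-2}
2\\\cline{1-1}
1\\\cline{1-1}
\end{array}
\qquad\qquad
\vcenter{\xymatrix@R=10pt@C=22pt{
u_1\ar[d]&v_1\ar[d]&w_1\ar[d]\ar[dl]\\
u_2\ar[d]&v_2\ar[d]\ar[ddl]&w_2\ar[dl]\\
u_3\ar[d]&v_3\\
u_4\ar[d]\\
u_5}}
\]
The relations (\ref{eq-main}) are $pu_i=u_{i+1}$ for $i\leq4$, $pu_5=0$, and
\[
pv_1=v_2,\quad pv_2=u_4+v_3,\quad pv_3=0,\quad pw_1=v_2+w_2,\quad pw_2=v_3.
\]
The module $B$ is the direct sum of the cyclic modules generated by $u_1$,
$v_1-u_2$ and $w_1-2v_1+u_2$, and $A=\Lambda w_1\oplus\Lambda w_2$. For
$\ell=0,\dots,4$, the quotients $B/\soc^\ell A$ have types $(532)$, $(422)$,
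$(321)$, $(311)$, $(31)$.

\section{The Green-Klein Theorem for socle tableaux}\label{sec-gk}

The two subsections together prove the following statement,
\cite[Theorem~3.2]{ks}.

\begin{thm}
A socle tableau of shape $(\alpha,\beta,\gamma)$ exists precisely when some
$\Lambda$-module of type $\beta$ has a submodule of type $\alpha$ with
quotient of type $\gamma$.
\end{thm}

\subsection{From an embedding to a tableau.}

This half is included for completeness. The length count in it is that of
\cite[Section~3.1]{ks}, which in turn follows \cite[II.3.4]{macd}.

\begin{prop}
Each embedding $(A\subset B)$ realizes a socle tableau.
\end{prop}

\begin{proof}
Put $A_\ell=\soc^\ell A$, and let $\sigma^{(\ell)}$ be the type of $B/A_\ell$.
Since $pA_\ell\subset A_{\ell-1}$, there are epimorphisms
\[
B/A_{\ell-1}\longrightarrow B/A_\ell\stackrel{p}\longrightarrow p(B/A_{\ell-1}).
\]
Row $r$ of the type of a module $M$ has length $\len p^{r-1}M/p^rM$, which
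cannot grow under an epimorphism. Passing from $M$ to $pM$ shortens each column
by one. Hence $\sigma^{(\ell)}$ arises from $\sigma^{(\ell-1)}$ by removing at
most one box from each column. Give the removed boxes the entry $\ell$. Then
(ST-1) and (ST-2) hold, and the number of entries $\ell$ is
$\len A_\ell/A_{\ell-1}=\alpha'_\ell$, where $\alpha$ is the type of $A$.

As $p^r(B/A_\ell)\cong p^rB/(A_\ell\cap p^rB)$, the number of entries $\ell$
below row $r$ is the length of
\[
L_{\ell,r}=(A_\ell\cap p^rB)/(A_{\ell-1}\cap p^rB).
\]
For $\ell,r\geq1$, multiplication by $p$ embeds $L_{\ell+1,r-1}$ into
$L_{\ell,r}$, because $a\in A$ and $pa\in A_{\ell-1}$ imply $a\in A_\ell$. So
there are at least as many entries $\ell$ in rows $>r$ as entries $\ell+1$ in
rows $\geq r$.

List the boxes with entry $\ell$ as $x_1,x_2,\dots$ and those with entry
$\ell+1$ as $y_1,y_2,\dots$, from left to right. The row numbers weakly
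decrease along each list. Taking for $r$ the row of $y_i$, we see that $x_i$
exists and lies in a lower row than $y_i$. Suppose that $i$ is minimal with
$x_i$ strictly to the right of $y_i$. By (ST-1) and (ST-2), the box in the row
of $x_i$ and the column of $y_i$ has entry $\ell$, so it is $x_h$ for some
$h<i$. Then $x_h$ is strictly to the right of $y_h$, a contradiction. Thus each
$x_i$ is weakly to the left of $y_i$, and (ST-3) follows.
\end{proof}

\subsection{From a tableau to an embedding.}

\begin{thm}\label{thm-main}
Let $\Sigma$ be a socle tableau. Let $B$ be the $\Lambda$-module with the boxes
as generators and with one relation
\[
px=\sum_{x\to y}y
\]
for each box $x$, an empty sum being zero. Let $A$ be the submodule generated
by the filled boxes. Then $(A\subset B)$ is an embedding which realizes
$\Sigma$.
\end{thm}

\begin{proof}
For $\ell,r\geq0$, let $A_\ell$ be the submodule generated by the boxes with
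entry at most $\ell$, and $R_r$ the one generated by the boxes below row $r$.
Thus $A_0=0$, $A_s=A$ and $R_0=B$. Since arrows end in lower rows and decrease
finite entries,
\[
pR_r\subset R_{r+1}\qquad\text{and}\qquad pA_{\ell+1}\subset A_\ell .
\]

\smallskip
\boldit{Step 1: Lengths.}
Let $S$ be a set of boxes from which no arrow leads out, and suppose that $n$
boxes lie outside $S$. In $B/\langle S\rangle$ the relations for $x\in S$
become trivial. So this module is presented by the other $n$ boxes and their
$n$ relations, with the terms in $S$ deleted. If the boxes are ordered row by
row, the matrix of these relations is triangular with all diagonal entries
$p$. Its determinant is $p^n$, hence
\[
\len B/\langle S\rangle=n.
\]
This applies to the empty set, to the generating sets of $A_\ell$ and $R_r$,
and to their unions. In particular, $B$ has finite length.

\smallskip
\boldit{Step 2: The module $B/A_\ell$ has type $\sigma^{(\ell)}$.}
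We show that each box $y$ below row $r+1$ lies in $pR_r$, by induction on the
column of $y$. Write $y=\delta(x)$, so $x\in R_r$. By Lemma~\ref{lem-match},
either $px=y$, or $px=y+z$ for a box $z$ which is below row $r+1$ and strictly
to the left of $y$. In the second case $z\in pR_r$ by induction. Thus
$y\in pR_r$ in both cases.

It follows that $pR_r=R_{r+1}$, so $p^rB=R_r$ for all $r$. By Step~1, the length
of $B/(A_\ell+p^rB)$ is the number of boxes in the first $r$ rows of
$\sigma^{(\ell)}$. Now (\ref{eq-type}) gives the claim.

\smallskip
\boldit{Step 3: We have $A_\ell=\soc^\ell A$.}
For $\ell\geq1$, the boxes with entry $\ell$ span the $k$-vector space
$A_\ell/A_{\ell-1}$, and by Step~1 they form a basis. Consider the map
\[
p:\ A_{\ell+1}/A_\ell\longrightarrow A_\ell/A_{\ell-1}.
\]
By Lemma~\ref{lem-match}, it sends a box $x$ with entry $\ell+1$ either to
$\varphi(x)$, or to $\varphi(x)+\delta(x)$ where $\delta(x)$ has entry $\ell$
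and lies strictly to the right of $\varphi(x)$. The leftmost terms
$\varphi(x)$ of these images are pairwise distinct, so the map is injective.
Therefore each $a\in A_m\setminus A_{m-1}$, $m\geq1$, satisfies
$p^{m-1}a\neq0=p^ma$. This proves the claim and, with Step~2, the theorem.
\end{proof}

\section{Two Applications}\label{sec-app}

\subsection{Nilpotent matrices}

Let $\Lambda=k[[T]]$ and $p=T$. The boxes span $B$ over $k$, so by Step~1 they
form a basis, and $T$ acts by the adjacency matrix of the arrows. Hence every
socle tableau is realized by a coordinate subspace and a nilpotent matrix with
entries $0$ and $1$, having at most two ones in each column. The same matrix
works over all fields.

\subsection{Klein's theorem}

In an LR-tableau $\Gamma$ of shape $(\alpha,\beta,\gamma)$, the rows of
$\beta\setminus\gamma$ weakly increase, the columns strictly increase, and for
all $j,\ell\geq1$ the columns numbered $j$ or higher contain at least as many
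entries $\ell$ as entries $\ell+1$. Give the boxes of $\gamma$ the entry $0$,
and let $\gamma^{(\ell)}$ consist of the boxes with entry at most $\ell$.

\begin{thm}[Klein \cite{klein}]
For every LR-tableau $\Gamma$ there is an embedding $(A\subset B)$ such that
$B/p^\ell A$ has type $\gamma^{(\ell)}$ for all $\ell\geq0$.
\end{thm}

\begin{proof}
Count equal entries from the right. For $\ell\geq1$, let $\varphi$ send the
$i$-th box with entry $\ell$ to the $i$-th box with entry $\ell+1$, if there is
one. By the lattice condition, each box $y$ with entry at least $2$ is
$\varphi(x)$ for a box $x$ weakly to its right. Since $x$ has the smaller entry,
it lies in a higher row, and if it is in the same column then $y=\delta(x)$.
So $\varphi(x)$ is again either $\delta(x)$, or strictly below and strictly to
the left of $x$.

Define the arrows and $(A\subset B)$ as before, and let $A^\ell$ be generated
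by the boxes with entry greater than $\ell$. Arrows from filled boxes now
increase the entry, so $pA^\ell\subset A^{\ell+1}$. Steps~1 and~2 apply with
$A^\ell$ in place of $A_\ell$ and show that $B/A^\ell$ has type
$\gamma^{(\ell)}$.

A box $y$ with entry greater than $\ell+1$ is $\varphi(x)$ for a box
$x\in A^\ell$. Either $px=y$, or $px=y+\delta(x)$ where $\delta(x)$ has entry
greater than $\ell+1$ and lies strictly to the right of $y$. Induction on the
columns from the right gives $y\in pA^\ell$. Hence $pA^\ell=A^{\ell+1}$, and so
$p^\ell A=A^\ell$.
\end{proof}

\end{document}
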